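# Short proofs of the Filipów–Tryba theorems on nonpathological ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filipów and Tryba showed that an ideal is an intersection of matrix summability ideals exactly when all its restrictions are Katětov below the density zero ideal. We prove this directly from the definitions, by one rounding argument. We also give short, independent proofs of their theorems on the van der Waerden ideal, the exponential density ideal, Solecki's ideal and Katětov-homogeneous MAD families. As a by-product, we show that the Folkman ideal is pathological, which they left open.

## 1. Introduction

### Definitions

Ideals on $\omega$ are proper and contain all finite sets. We identify $n$ with $\{0,\dots,n-1\}$, and logarithms are to base 2. A *measure* is a function $\mu(C)=\sum_{k\in C}w_k$ with weights $0\le w_k<\infty$.

The rows of a nonnegative matrix $(a_{jk})$ are measures $\mu_j(C)=\sum_{k\in C}a_{jk}$. The matrix is *regular* if its row sums are bounded and tend to 1, and each column tends to 0. Then $\{C:\mu_j(C)\to0\}$ is called a *matrix ideal*.

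Let $\mathcal Z$ be the ideal of sets of asymptotic density zero. For $A\notin\mathcal I$, the Katětov relation $\mathcal I{\restriction}A\le_K\mathcal J$ means that some $f:\omega\to A$ satisfies $f^{-1}[C]\in\mathcal J$ for all $C\in\mathcal I$.

### The theorems

The paper [FT] contains several results and does not name a main one. We take as its main theorem the following characterization, on which its answers to two open questions rest.

**Theorem A** ([FT, Theorem 9.1]). *An ideal $\mathcal I$ is an intersection of matrix ideals if and only if $\mathcal I{\restriction}A\le_K\mathcal Z$ for every $A\notin\mathcal I$.*

We also reprove four other principal results of [FT]. The remaining terms are defined in §§3–6.

**Theorem B** ([FT, Theorem 12.4]). *The van der Waerden ideal is a nonpathological $F_\sigma$ ideal.*

**Theorem C** ([FT, Corollary 9.2]). *Solecki's ideal is pathological.*

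**Theorem D** ([FT, Theorem 10.1]). *The ideal of sets of exponential density zero is a nonpathological analytic P-ideal that is not of the form $\mathcal I_{w,\mathcal F}$.*

**Theorem E** ([FT, Theorem 14.3], there under $\mathfrak t=\mathfrak c$). *If $\mathfrak h=\mathfrak c$, in particular if $\mathfrak t=\mathfrak c$, then every tall ideal contains a MAD family that generates a K-homogeneous ideal.*

### Previous proofs

The "if" direction of Theorem A is easy, and our proof of it is essentially that of [FT]. For the "only if" direction, [FT] refers to Tryba [T]: to his Corollary 3.4, the proof of his Theorem 3.8, and the remarks after his Corollary 3.9. (Our account of [T] follows [FT].)

That direction can also be assembled from two results. Extending to a matrix ideal is equivalent to extending to a density ideal [T, §3]. By Marciszewski and Sobota [MS, Theorem C], the latter is equivalent to being Katětov below $\mathcal Z$. For analytic P-ideals, Hrušák [H] had shown that the Katětov condition in Theorem A characterizes nonpathology.

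According to [FT], Theorem C was obtained independently by Figueroa and Hrušák. Theorem D solves [BF, Problem 4.3]. Theorem E adapts a construction of Hrušák and García Ferreira [HG].

### What is new

The contribution is the proofs.

| Theorem | Earlier proof | Proof here |
|---|---|---|
| A | Results of [T], or a passage through density ideals | Round the entries of the given matrix |
| B | Szemerédi's theorem, two forms of van der Waerden's theorem, a recursive scale, and degrees of pathology | Szemerédi's theorem and one formula |
| C | Theorem A, Hrušák's theorem, and a representation theorem | Bounded convergence |
| D | Three cited results on matrix and generalized density ideals, then counting | Concavity and counting |
| E | Three nested transfinite recursions | One recursion, under a weaker hypothesis |

Approximating measures by counting measures on blocks is a familiar idea; compare [F, §1.13] and [H]. Our simplification of Theorem A is that a *one-sided bound with a fixed constant* suffices. So the rows need not be normalized or given finite disjoint supports, no intermediate ideal appears, and there are no error terms to sum.

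We do not revisit Theorems 11.2 and 13.5 of [FT], whose proofs there are already direct. Nor do we revisit Corollary 14.4, the consistency of a non-Borel intersection of matrix ideals: Leonetti [L] has given a short ZFC proof of a stronger statement.

## 2. Proof of the main theorem

Let $D_n=[2^n,2^{n+1})$. Then
$$B\in\mathcal Z\iff |B\cap D_n|/2^n\to0. \tag{1}$$
Indeed, $|B\cap D_n|\le|B\cap2^{n+1}|$, and for $m\in D_n$ we have $|B\cap m|/m\le 2^{-n}\bigl(1+\sum_{i\le n}|B\cap D_i|\bigr)$.

**Proof of Theorem A.** ($\Rightarrow$) Let $A\notin\mathcal I$. Some matrix ideal contains $\mathcal I$ and omits $A$. So there are a matrix $(a_{jk})$ and $\varepsilon>0$ such that $\mu_j(C)\to0$ for all $C\in\mathcal I$, while $\mu_j(A)>\varepsilon$ for infinitely many $j$. Each of these $j$ satisfies
$$\sum_{k\in A}\bigl\lfloor 2^na_{jk}/\varepsilon\bigr\rfloor\ \ge\ 2^n \tag{2}$$
for all large $n$. To see this, take a finite $F\subseteq A$ with $\mu_j(F)>\varepsilon$; the sum is at least $2^n\mu_j(F)/\varepsilon-|F|$.

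Hence the largest $j\le n$ satisfying (2), call it $j(n)$, exists for large $n$ and tends to infinity. For these $n$, inequality (2) lets us map the $2^n$ points of $D_n$ into $A$, using each value $k$ at most $2^na_{j(n),k}/\varepsilon$ times. Send the finitely many remaining points anywhere in $A$. The resulting $f:\omega\to A$ satisfies, for every $C\in\mathcal I$ and all large $n$,
$$\frac{|f^{-1}[C]\cap D_n|}{2^n}\le\frac{\mu_{j(n)}(C)}{\varepsilon}\longrightarrow0 .$$
By (1), $f^{-1}[C]\in\mathcal Z$.

($\Leftarrow$) Let $A\notin\mathcal I$ and let $f:\omega\to A$ witness $\mathcal I{\restriction}A\le_K\mathcal Z$. The probability measures $\mu_n(C)=|f^{-1}[C]\cap D_n|/2^n$ tend to 0 on every member of $\mathcal I$, by (1). In particular they do so on singletons, so they are the rows of a regular matrix. Its ideal contains $\mathcal I$, and it omits $A$ because $\mu_n(A)=1$. Intersecting these ideals over all $A\notin\mathcal I$ gives $\mathcal I$. ∎

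## 3. The van der Waerden ideal

Let $\varphi$ be a lower semicontinuous (lsc) submeasure on $\omega$ that is finite on points. Put
$$\operatorname{Fin}(\varphi)=\{A:\varphi(A)<\infty\},\qquad \operatorname{Exh}(\varphi)=\{A:\varphi(A\setminus n)\to0\}.$$
When proper, these are an $F_\sigma$ ideal and an analytic P-ideal, respectively [F, §1.2].

The submeasure $\varphi$ is *nonpathological* if it is the supremum of the finitely additive measures below it. An $F_\sigma$ ideal (respectively, an analytic P-ideal) is *nonpathological* if it equals $\operatorname{Fin}(\varphi)$ (respectively, $\operatorname{Exh}(\varphi)$) for such a $\varphi$. Any supremum of measures is automatically an lsc nonpathological submeasure.

The van der Waerden ideal $\mathcal W$ consists of the sets that do not contain arbitrarily long arithmetic progressions. For $k\ge3$, let $r_k(n)$ be the largest size of a subset of $n$ with no $k$-term progression. Szemerédi's theorem [Sz] states that $r_k(n)/n\to0$ for every $k$.

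**Proof of Theorem B.** Put
$$g(n)=\sum_{k\ge3}2^{-k}r_k(n),\qquad \varphi(A)=\sup_P\frac{|A\cap P|}{g(|P|)},$$
where $P$ ranges over the nonempty finite arithmetic progressions. Then $\varphi$ is a supremum of measures. Since $r_k(n)\le n$, Szemerédi's theorem and dominated convergence give $g(n)/n\to0$.

If $A$ has no $k$-term progression, then $|A\cap P|\le r_k(|P|)\le2^kg(|P|)$ for all $P$, so $\varphi(A)\le2^k$. If $A$ has an $n$-term progression for every $n$, then $\varphi(A)\ge\sup_n n/g(n)=\infty$. Thus $\mathcal W=\operatorname{Fin}(\varphi)$. ∎

Like [FT], we use Szemerédi's theorem. The next section shows that Theorem B implies it in a few lines, so this input cannot be replaced by an easier one.

## 4. Pathological ideals

The following averaging argument is in the spirit of Solecki's work on Fatou's lemma [So]. Related arguments appear in [L].

**Lemma 1.** *Let $(X,\lambda)$ be a probability space, $A\notin\mathcal I$ and $\delta>0$. Suppose that sets $C_x\in\mathcal I$, for $x\in X$, are such that $\{x:k\in C_x\}$ is measurable and has measure at least $\delta$ for every $k\in A$. Then $\mathcal I\ne\operatorname{Fin}(\varphi)$ for every nonpathological lsc submeasure $\varphi$.*

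*Proof.* Suppose $\mathcal I=\operatorname{Fin}(\varphi)$, so $\varphi(A)=\infty$. For each $j\ge1$ there is a finite $F\subseteq A$ with $\varphi(F)>j$, and hence a finitely additive $\nu\le\varphi$ with $\nu(F)>j$. Restricting $\nu$ to $F$ and normalizing gives a finitely supported probability measure $\mu_j\le\varphi/j$ on $A$. Then $\mu_j(C_x)\le\varphi(C_x)/j\to0$ for every $x$, whereas
$$\int\mu_j(C_x)\,d\lambda(x)=\sum_{k\in A}\mu_j(\{k\})\,\lambda\{x:k\in C_x\}\ge\delta .$$
This contradicts bounded convergence. ∎

**Proof of Theorem C.** Let $\Omega$ be the countable set of clopen subsets of $2^\omega$ of measure $1/2$. Solecki's ideal is the $F_\sigma$ ideal on $\Omega$ generated by the sets $C_x=\{U\in\Omega:x\in U\}$, for $x\in2^\omega$. Apply Lemma 1 with $A=\Omega$ and $\delta=1/2$. ∎

A set belongs to the *Folkman ideal* if, for some $n$, it does not contain all the nonempty subset sums of any $n$-element set. Whether this $F_\sigma$ ideal is nonpathological was left open in [FT, §12].

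**Corollary 2.** *The Folkman ideal is pathological.*

*Proof.* We use Erdős's sum-free sets [E]:
$$C_x=\{k\ge1: kx \bmod 1\in(1/3,2/3)\},\qquad x\in[0,1].$$
No $C_x$ contains a triple $a,b,a+b$, so each lies in the Folkman ideal. Each $k\ge1$ belongs to $C_x$ with probability $1/3$. Apply Lemma 1 with $A=\omega\setminus\{0\}$. ∎

**Remark (Theorem B implies Szemerédi's theorem).** Suppose that for some $k$ and $\delta>0$, and for infinitely many $n$, there is $B_n\subseteq n$ with $|B_n|\ge\delta n$ and no $k$-term progression. Choose $t<n$ uniformly at random. The set $(B_n-t)\cap\omega$ contains a given $m$ with probability at least $\delta-m/n$. It lies in the compact set $K\subseteq\mathcal W$ of all sets with no $k$-term progression.

A weak limit point of these distributions is a probability measure on $K$. It gives each clopen event $\{C:m\in C\}$ measure at least $\delta$. By Lemma 1, $\mathcal W$ would be pathological.

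## 5. Exponential density

The ideal of sets of exponential density zero is
$$\mathcal E=\{A:\log(1+|A\cap n|)=o(\log n)\}.$$
For a measure $w$ and a family $\mathcal F$ of finite sets, let $\mathcal I_{w,\mathcal F}=\operatorname{Exh}(\psi)$, where $\psi(A)=\sup_{F\in\mathcal F}w(A\cap F)$.

**Proof of Theorem D.** *$\mathcal E$ is a nonpathological analytic P-ideal.* Put
$$\varphi(A)=\sup_n\frac{\log(1+|A\cap D_n|)}{n+1}.$$
Since $|A\cap D_n|\le|A\cap2^{n+1}|\le1+(n+1)\max_{i\le n}|A\cap D_i|$, we have $A\in\mathcal E$ exactly when $\log(1+|A\cap D_n|)=o(n)$. So $\mathcal E=\operatorname{Exh}(\varphi)$.

For nonempty $B\subseteq D_n$, let $\mu_B$ spread the mass $\log(1+|B|)/(n+1)$ evenly over $B$. Concavity of $\log(1+t)$ gives $\mu_B\le\varphi$. Taking $B=A\cap D_n$ shows that $\varphi(A)=\sup_B\mu_B(A)$. So $\varphi$ is a supremum of measures.

*$\mathcal E$ is not of the form $\mathcal I_{w,\mathcal F}$.* Suppose $\mathcal E=\operatorname{Exh}(\psi)$ with $\psi$ as above. As $\omega\notin\mathcal E$, there is $\delta>0$ with $\psi(\omega\setminus m)>\delta$ for all $m$. For each $j\ge1$, choose $F_j\in\mathcal F$ and an inclusion-minimal $B_j\subseteq F_j\setminus2^{j^2}$ with $w(B_j)>\delta$. Then $B=\bigcup_jB_j\notin\operatorname{Exh}(\psi)$.

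Remove one point of $B_j$; the rest has weight at most $\delta$. Deal the rest, in increasing order, cyclically into $2^j$ piles, some possibly empty. Let $C_j$ be a lightest pile. Then $w(C_j)\le2^{-j}\delta$. So $C=\bigcup_jC_j$ has finite weight, and therefore $C\in\operatorname{Exh}(\psi)=\mathcal E$.

The cyclic dealing ensures $|B_j\cap n|\le2^j(|C\cap n|+1)$. Also, $B_j\cap n$ is empty unless $j\le\sqrt{\log n}$. Hence
$$|B\cap n|\le2^{1+\sqrt{\log n}}\,(|C\cap n|+1)=n^{o(1)}.$$
So $B\in\mathcal E$, a contradiction. ∎

The splitting into interlaced piles comes from [FT]. Here the piles are chosen so that $C$ has finite total weight, which removes the need for any structure theory of $\mathcal E$.

## 6. K-homogeneous MAD families

An ideal is *tall* if every infinite set has an infinite subset in it. A *MAD family* is an infinite maximal almost disjoint family of infinite sets. Write $\langle\mathcal A\rangle$ for the ideal generated by $\mathcal A$ and the finite sets.

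An ideal $\mathcal J$ is *K-homogeneous* if $\mathcal J{\restriction}X\le_K\mathcal J$ for all $X\notin\mathcal J$. The reverse reduction always holds, by the inclusion map.

A family of infinite sets is *open dense* if it is closed under infinite almost-subsets and every infinite set has a subset in it. We use three standard facts [B, §§6, 8]:

- An intersection of fewer than $\mathfrak h$ open dense families is open dense.
- No MAD family has size less than $\mathfrak a$.
- $\mathfrak t\le\mathfrak h\le\mathfrak a\le\mathfrak c$.

The outer recursion below is that of [HG] and [FT]. A single intersection of open dense families replaces the two inner recursions of [FT].

**Proof of Theorem E.** Let $\mathcal I$ be tall, and list the infinite subsets of $\omega$ as $X_\alpha$, $\alpha<\mathfrak c$. We build increasing almost disjoint families $\mathcal A_\alpha\subseteq\mathcal I$ and increasing monoids $G_\alpha$ of injections $\omega\to\omega$. Both will have size at most $|\alpha|+\aleph_0$, and they will satisfy
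$$g^{-1}[A]\in\langle\mathcal A_\alpha\rangle\quad\text{for all }g\in G_\alpha,\ A\in\mathcal A_\alpha. \tag{3}$$
Start with $\aleph_0$ disjoint infinite members of $\mathcal I$ and with $G_0=\{\mathrm{id}\}$. Take unions at limits. If $X_\alpha\in\langle\mathcal A_\alpha\rangle$, change nothing at step $\alpha$.

Otherwise, some infinite $Y\subseteq X_\alpha$ is almost disjoint from every member of $\mathcal A_\alpha$. Indeed, if only finitely many members have infinite intersection with $X_\alpha$, remove them from $X_\alpha$; if infinitely many do, use $|\mathcal A_\alpha|<\mathfrak a$.

Let $e_\alpha:\omega\to Y$ be a bijection, and let $G_{\alpha+1}$ be generated by $G_\alpha$ and $e_\alpha$. The set $e_\alpha^{-1}[A]$ is finite for each $A\in\mathcal A_\alpha$. So taking preimages under any member of $G_{\alpha+1}$ preserves $\langle\mathcal A_\alpha\rangle$.

For $g,h\in G_{\alpha+1}$, put $E_{g,h}=\{g(n):g(n)=h(n)\}$. Consider two conditions on an infinite set $T$:

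- **(a)** Either $g^{-1}[T]\in\langle\mathcal A_\alpha\rangle$, or $g^{-1}[T]$ lies in $\mathcal I$ and is almost disjoint from every member of $\mathcal A_\alpha$.
- **(b)** Either $T\setminus E_{g,h}$ is finite, or $g^{-1}[T]\cap h^{-1}[T]$ is finite.

Both conditions pass to infinite almost-subsets. Each can be achieved by shrinking $T$:

- For (a), we may assume that $g^{-1}[T]$ is infinite. Take an infinite $S\in\mathcal I$ inside it. If $S$ has infinite intersection with some member of $\mathcal A_\alpha$, replace $S$ by that intersection. Then $g[S]$ satisfies (a).
- For (b), we may assume that $T\setminus E_{g,h}$ is infinite. Join $g(n)$ to $h(n)$ whenever they differ. This graph has degrees at most 2, so $T\setminus E_{g,h}$ has an infinite independent subset. The two preimages of that subset are disjoint.

Since $|G_{\alpha+1}|<\mathfrak h$, some infinite $T\subseteq Y$ satisfies (a) and (b) for all $g,h$. By (b), any two sets $g^{-1}[T]$ are almost equal or almost disjoint. Among those not in $\langle\mathcal A_\alpha\rangle$, choose one from each almost-equality class, and add them to $\mathcal A_\alpha$ to form $\mathcal A_{\alpha+1}$.

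By (a), $\mathcal A_{\alpha+1}$ is an almost disjoint subfamily of $\mathcal I$. Every $g^{-1}[T]$, including $T$ itself, lies in $\langle\mathcal A_{\alpha+1}\rangle$. Since $h^{-1}[g^{-1}[T]]=(g\circ h)^{-1}[T]$, condition (3) persists.

Let $\mathcal A=\bigcup_\alpha\mathcal A_\alpha$. Every $X_\alpha$ has an infinite subset in $\langle\mathcal A\rangle$, so $\mathcal A$ is maximal. If $X_\alpha\notin\langle\mathcal A\rangle$, then $e_\alpha$ was defined, and by (3) it witnesses $\langle\mathcal A\rangle{\restriction}X_\alpha\le_K\langle\mathcal A\rangle$. ∎
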